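\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,esint}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\allowdisplaybreaks

\title[The two-weight problem for fractional operators]
{The two-weight problem for fractional powers of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $p<q$ we characterize the pairs of weights for which a fractional
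power of a complex elliptic operator, or one of its iterated commutators, is
bounded from weighted $L^p$ to weighted $L^q$. The weights and the symbol are
arbitrary. We also find a condition of Muckenhoupt type that is necessary and
sufficient for the fractional powers of all such operators to be bounded in
terms of ellipticity alone. For a single operator, neither Sawyer's testing
conditions nor the natural size condition on the kernel give a
characterization.
\end{abstract}

\maketitle

\section{Introduction}

The weights $w$ for which the Riesz potential $I_\alpha$ maps $L^p(w^p)$ into
$L^q(w^q)$, where $1/p-1/q=\alpha/n$, were found by Muckenhoupt and Wheeden
\cite{MW}. Their inequality is the case $T=I_\alpha$, $u=w^{-1}$, $v=w$ of
\begin{equation}\label{eq:two}
\|v\,T(uf)\|_{q}\le \N\,\|f\|_{p}.
\end{equation}
Here $\|\cdot\|_p$ is the norm of $L^p(\re^n,dx)$, a weight is any measurable
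function with values in $[0,\infty)$, and $\N$ always denotes the best
constant. For $T=I_\alpha$ and $1<p\le q<\infty$, Sawyer \cite{Saw} showed that
\eqref{eq:two} holds if and only if $\sigma=u^{p'}$ and $\omega=v^q$ satisfy
\begin{equation}\label{eq:sawyer}
\|T(\sigma\one_E)\|_{L^q(\omega)}\le C\sigma(E)^{1/p},\qquad
\|T^*(\omega\one_E)\|_{L^{p'}(\sigma)}\le C\omega(E)^{1/q'}
\end{equation}
for all cubes $E$. When $p<q$, these can be replaced by the integral conditions
of Gabidzashvili and Kokilashvili \cite{GK}. Both results use the positivity
and the size of the kernel.

We study \eqref{eq:two} for
$$
L^{-\alpha/2}=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2}e^{-tL}\,\frac{dt}t,
\qquad L=-\div(A\nabla),
$$
where $A$ is a measurable complex matrix on $\re^n$ with ellipticity constant
$\Lambda$, that is, $\Re A\xi\cdot\bar\xi\ge\Lambda^{-1}|\xi|^2$ and
$|A\xi|\le\Lambda|\xi|$. In general there are no pointwise kernel bounds. Let
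$(p_-,p_+)$ be the largest open interval of exponents $p\ge1$ for which
$e^{-tL}$ is uniformly bounded on $L^p$. Auscher and Martell proved the
following result, and its analogue for commutators with BMO functions.

\begin{theor}[\cite{AM}]\label{theor:AM}
If $p_-<p<q<p_+$, $\alpha=n/p-n/q$ and
$w\in A_{1+\frac1{p_-}-\frac1p}\cap RH_{q(\frac{p_+}q)'}$, then
$L^{-\alpha/2}$ maps $L^p(w^p)$ into $L^q(w^q)$.
\end{theor}

Bui and Zheng \cite{BZ} obtained a quantitative two-weight version under
$A_\infty$ assumptions. Liu and Wang removed these assumptions. Their theorem
also covers matrix weights and more general semigroups, and in our setting it
reads as follows.

\begin{theor}[\cite{LW}]\label{theor:LW}
Let $p_-<p_0<p<q<q_0<p_+$, $\alpha=n/p-n/q$, $1/a_0=1/p_0-1/p$ and
$1/a_1=1/q-1/q_0$. For $T=L^{-\alpha/2}$,
$$
\N\le C\sup_B\Big(\fint_Bu^{a_0}\Big)^{1/a_0}\Big(\fint_Bv^{a_1}\Big)^{1/a_1}.
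$$
\end{theor}

These conditions are only sufficient. Our main result is a characterization,
and it includes the commutators
$$
(L^{-\alpha/2})^k_bf(x)=L^{-\alpha/2}\big((b(x)-b)^kf\big)(x),\qquad k=0,1,2,\dots,
$$
with any measurable symbol $b$. We understand \eqref{eq:two} for those
$f\in L^\infty_c$ such that $u$ and $b$ are bounded on $\{f\ne0\}$. Let
$\N(E,F)$ be the best constant in \eqref{eq:two} when $f$ vanishes outside $F$
and the norm on the left is taken over $E$. Put
$$
\K=\sup_B\,\max\big\{\N(B,\re^n\setminus2B),\ \N(\re^n\setminus2B,B)\big\},
$$
where $B$ runs over all balls.

\begin{theor}\label{theor:main}
Let $0<\alpha<n/p_--n/p_+$, $1\le p<q\le\infty$ and $T=(L^{-\alpha/2})_b^k$,
with $k\ge0$ and $b$ measurable. For all weights $u$, $v$,
$$
\K\le\N\le C(n,\alpha,p,q)\,\K .
$$
\end{theor}

So it is enough to control the interaction between a ball and the exterior of
its double. No relation between $\alpha$, $p$ and $q$ is assumed, and $p$, $q$
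may lie outside $(p_-,p_+)$. The hypothesis $p<q$ cannot be dropped, even for
the Laplacian (Remark \ref{remark:pq}).

We draw two explicit criteria from this theorem. Let $\rho_B$ be the radius of
a ball $B$, and set
$$
[v]_{B}^{q,r,s}=\sup\Big\{\|hv\|_q:\ h\in C_c^\infty(B),\
\rho_B\Big(\fint_B|\nabla h|^r\Big)^{1/r}+\Big(\fint_B|h|^s\Big)^{1/s}\le1\Big\},
$$
$$
\M_{r,s,\tilde s}=\sup_B\ \rho_B^{\alpha-n}\,[v]_B^{q,r,s}\,[u]_B^{p',r,\tilde s},
\qquad \M_r=\M_{r,2,2}.
$$
This is the Muckenhoupt constant
$\sup_B\rho_B^{\alpha-n}\|\one_Bv\|_q\|\one_Bu\|_{p'}$ with $\one_B$ replaced
by a normalized Sobolev function.

\begin{theor}\label{theor:muck}
Let $n\ge3$, $1<p<q<\infty$ and $T=L^{-\alpha/2}$.
\begin{enumerate}
\item[$(a)$] There is $r=r(n,\Lambda)>2$ such that $\N\le C\M_{r,s,\tilde s}$
whenever $0<\alpha<n/p_--n/p_+$, $1\le s<p_+$ and $1\le\tilde s<(p_-)'$. The
constant $C$ is independent of the weights. If $s=\tilde s=2$, it depends on
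$L$ only through $\Lambda$.
\item[$(b)$] Let $0<\alpha\le2$, and let $\N_\Lambda$ be the supremum of $\N$
over all $L$ with ellipticity constant $\Lambda$. Then $\N_\Lambda<\infty$ for
every $\Lambda$ if and only if $\M_r<\infty$ for every $r>2$.
\end{enumerate}
\end{theor}

By H\"older's inequality, part $(a)$ with $s=q_0$ and $\tilde s=p_0'$ contains
Theorem \ref{theor:LW}, and hence Theorem \ref{theor:AM}. It gives more even
for one weight. If $p_+<\infty$ and $w=|x_1|^{-a}$ with $a\ge0$, Theorems
\ref{theor:AM} and \ref{theor:LW} require $a<1/q-1/p_+$. Part $(a)$ applies as
soon as
\begin{equation}\label{eq:example}
a<\min\Big\{\frac1q,\ \frac{2p_+}{p_+-2}\Big(\frac1q-\frac1{p_+}\Big)\Big\},
\end{equation}
see Remark \ref{remark:example}. The range $0<\alpha\le2$ in $(b)$ is
admissible for every $L$. When $p\le2\le q$, the condition in $(b)$ says that
for every $\beta<(n-2)/2$ and all balls $B_1,B_2\subset B$,
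\begin{equation}\label{eq:balls}
\|\one_{B_1}v\|_q\,\|\one_{B_2}u\|_{p'}\le
C_\beta\,\rho_B^{n-\alpha}\Big(\frac{\rho_{B_1}\rho_{B_2}}{\rho_B^2}\Big)^{\beta},
\end{equation}
see Remark \ref{remark:balls}. We do not claim a converse to $(a)$ for
prescribed values of $p_\pm$.

For real coefficients the norm can be computed for each operator. Write
$$
\HH(E,F)=\bigg(\int_E\bigg(\int_F\Big(\frac{v(x)\,|b(x)-b(y)|^k\,u(y)}
{|x-y|^{n-\alpha}}\Big)^{p'}dy\bigg)^{q/p'}dx\bigg)^{1/q}.
$$

\begin{theor}\label{theor:real}
Let $A$ be real, $0<\alpha<n$, $1<p<q<\infty$ and $T=(L^{-\alpha/2})^k_b$.
With constants independent of $u$, $v$ and $b$,
$$
\N\approx\sup_B\big(\HH(B,\re^n\setminus2B)+\HH(\re^n\setminus2B,B)\big).
$$
\end{theor}

For $k=0$ this is the criterion that follows from \cite{GK} and \cite{Saw}.
For $k\ge1$ it appears to be new even when $L=-\Delta$.

For complex coefficients one would like to replace $\K$ in Theorem
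\ref{theor:main} by Sawyer's conditions, or by the analogue of $\HH$ built from
the kernel of $L^{-\alpha/2}$. Neither is possible.

\begin{theor}\label{theor:neg}
Let $0<\alpha<n$ and $1<p<q<\infty$. In each of the following cases there are
an operator $L$ with Gaussian heat kernel bounds and locally bounded weights
$u$, $v$ with the stated property.
\begin{enumerate}
\item[$(a)$] $n\ge3$: for $T=L^{-\alpha/2}$, \eqref{eq:sawyer} holds for all
bounded measurable sets $E$, but \eqref{eq:two} fails.
\item[$(b)$] $n\ge5$: \eqref{eq:two} holds for $L^{-\alpha/2}$, but fails if
the kernel $K$ of $L^{-\alpha/2}$ is replaced by $|K|$.
\end{enumerate}
\end{theor}

Theorem \ref{theor:main} follows from a statement about general linear
operators, proved in Section \ref{sec:general}. The proof exploits $p<q$ by
repeatedly splitting the mass of $|f|^p$, an idea due to Christ and Kiselev
\cite{CK}. A related decomposition for positive dyadic sums, due to Yang, Yuan
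and Zhang, is used in \cite[Section 2]{LW}. We split along thin rings of small
mass, a device from computational geometry (see \cite{AHP}). Section
\ref{sec:proofs} contains the applications to $L$. Theorem
\ref{theor:muck}$(b)$ is proved in Section \ref{sec:converse} and Theorem
\ref{theor:neg} in Section \ref{sec:neg}.

\section{Two-weight estimates for general operators}\label{sec:general}

\subsection{The general statement}

For $\gamma>1$ define $\K_\gamma$ like $\K$, with $\gamma B$ in place of $2B$.
If $1<\gamma'<\gamma$, then
\begin{equation}\label{eq:dilate}
\K_\gamma\le\K_{\gamma'}\le C(n,\gamma,\gamma')\,\K_\gamma .
\end{equation}
Indeed, $B$ is covered by $C(n,\gamma,\gamma')$ balls $B_i$ of radius
$(\gamma'-1)\rho_B/\gamma$ centered in $B$, and $\gamma B_i\subset\gamma'B$.

\begin{theor}\label{theor:general}
Let $T$ be a linear operator bounded from $L^{p_1}$ to $L^{q_1}$ for some
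$1\le p_1<q_1<\infty$. Let $1\le p<q\le\infty$ and
$1<\theta\le\min\{q/p,q_1/p_1\}$. Then $\N\le C(n,p,\theta)\,\K$ for all
weights $u$, $v$.
\end{theor}

The unweighted norm of $T$ does not enter the estimate.

\subsection{The technical result}

\begin{lemma}\label{lemma:ring}
Given $\theta>1$ there are $\beta<1<\gamma$, depending only on $n$ and
$\theta$, with the following property. For every finite absolutely continuous
measure $\mu$ there is a ball $B$ such that
$$
\mu(\gamma B)^\theta+\mu(\re^n\setminus\gamma^{-1}B)^\theta
\le\beta^\theta\mu(\re^n)^\theta .
$$
\end{lemma}

\begin{proof}
We may assume $\mu(\re^n)=1$. Let $N=N(n)$ be such that a ball of radius
$2\rho$ can be covered by $N$ balls of radius $\rho/2$, and put $c=1/(2N)$. The
infimum $\rho_0$ of the radii of the balls of mass at least $c$ is positive.
Choose $B_0$ with $\mu(B_0)\ge c$ and radius less than $2\rho_0$. Then $2B_0$
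is covered by $N$ balls of radius less than $\rho_0$, so
$\mu(2B_0)\le1/2\le1-c$.

Let $m\ge1$ be an integer and $\gamma=2^{1/(2m)}$. One of the rings
$\gamma^{2i+2}B_0\setminus\gamma^{2i}B_0$, $0\le i<m$, has mass at most $1/m$.
Take $B=\gamma^{2i+1}B_0$ for this $i$. The two masses in the statement are at
most $1-c$, and their sum is at most $1+1/m$. So the left-hand side is at most
$(1-c)^{\theta-1}(1+1/m)$, which is less than $1$ for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{theor:general}}

Fix an admissible $f$ with $\|f\|_p=1$. Let
$d\mu=(|f|^p+\eps|uf|^{p_1})\,dx$, with $\eps>0$ so small that
$\mu(\re^n)\le2$. We define families $\mathcal F_j$ of pairs of sets, starting
from $\mathcal F_0=\{(\re^n,\re^n)\}$. For each $(E,F)\in\mathcal F_j$, apply
Lemma \ref{lemma:ring} to the restriction of $\mu$ to $F$. With the resulting
ball $B$, put into $\mathcal F_{j+1}$ the two pairs
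$$
(E\cap B,\ F\cap\gamma B),\qquad (E\setminus B,\ F\setminus\gamma^{-1}B).
$$
For each $j$ the sets $E$ form a partition of $\re^n$, and
\begin{equation}\label{eq:decay}
\Big(\sum_{(E,F)\in\mathcal F_j}\mu(F)^\theta\Big)^{1/\theta}\le2\beta^j .
\end{equation}

Let $R_j=\sum_{(E,F)\in\mathcal F_j}\one_E\,T(uf\one_F)$, so that $R_0=T(uf)$.
The sets $E$ are disjoint and $q_1/p_1\ge\theta$. Hence \eqref{eq:decay} gives
$\|R_j\|_{q_1}\le\|T\|(2\beta^j/\eps)^{1/p_1}$, and $R_j\to0$ almost
everywhere. On the set $E$ of a pair $(E,F)\in\mathcal F_j$ we have
$$
R_j-R_{j+1}=\one_B\,T(uf\one_{F\setminus\gamma B})
+\one_{\re^n\setminus B}\,T(uf\one_{F\cap\gamma^{-1}B}).
$$
Therefore $\|\one_E\,v(R_j-R_{j+1})\|_q\le2\K_\gamma\,\mu(F)^{1/p}$. Take the
$\ell^q$ norm over $\mathcal F_j$, and use $q/p\ge\theta$ and
\eqref{eq:decay}. We obtain
$$
\|v\,T(uf)\|_q\le\sum_{j\ge0}\|v(R_j-R_{j+1})\|_q
\le2\K_\gamma\sum_{j\ge0}(2\beta^j)^{1/p}.
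$$
The theorem now follows from \eqref{eq:dilate}. \qed

\begin{remark}
The proof is unchanged for vector-valued $f$ and matrix weights $u$, $v$, and
the constant does not depend on the size of the matrices.
\end{remark}

\begin{remark}\label{remark:pq}
The conclusion fails for $T=I_\alpha$ without the hypothesis $p<q$. For
$1<q<p<\infty$, let $u=v$ be the indicator function of an infinite union of
unit balls that move apart fast enough. Then $\K<\infty$, but $\N=\infty$
because $\ell^p\not\subset\ell^q$. For $1<p=q<n/\alpha$ and $u=1$, H\"older's
inequality gives $\K^p\lesssim\sup_B\rho_B^{\alpha p-n}\int_Bv^p$. It is
classical that this quantity does not control $\N$: take for $v^p$
mollifications of a Frostman measure on a compact set of finite positive
$(n-\alpha p)$-dimensional measure, which has zero $(\alpha,p)$-capacity
\cite[Chapter 5]{AH}.
\end{remark}

\section{Proof of Theorems \ref{theor:main}, \ref{theor:muck}$(a)$ and
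\ref{theor:real}}\label{sec:proofs}

\subsection{The class of elliptic operators}

A family $\{S_t\}_{t>0}$ satisfies $L^2-L^s$ off-diagonal estimates if
$$
\|\one_F\,S_t(\one_Ef)\|_s\le
C\,t^{-\frac n2(\frac12-\frac1s)}e^{-c\,d(E,F)^2/t}\,\|f\|_2
$$
for all measurable sets $E$, $F$. We say that $L$ has property $(G)$ if
$e^{-tL}$ has a kernel $H_t$ with $|H_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t}$ and,
for some $\nu>0$,
$$
|H_t(x+z,y)-H_t(x,y)|+|H_t(x,y+z)-H_t(x,y)|\le Ct^{-n/2}(|z|/\sqrt t)^{\nu}.
$$
We write $r^*=nr/(n-r)$. Parts $(a)$--$(c)$ below can be found in \cite{Au2},
and part $(d)$ in \cite{Aro}, \cite{Au1} and \cite[Chapter 1]{AT}.

\begin{prop}\label{prop:semi}\
\begin{enumerate}
\item[$(a)$] If $p_-<p_1<q_1<p_+$ and $\alpha=n/p_1-n/q_1$, then
$L^{-\alpha/2}$ is bounded from $L^{p_1}$ to $L^{q_1}$. For $f\in L_c^\infty$
the integral defining $L^{-\alpha/2}f$ converges absolutely in $L^{q_1}$.
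\item[$(b)$] $p_+(L^*)=p_-(L)'$, and $e^{-tL}$ satisfies $L^2-L^s$
off-diagonal estimates for $2\le s<p_+$.
\item[$(c)$] If $n\ge3$, there is $r_1=r_1(n,\Lambda)\in(2,n)$ such that
$\sqrt t\,\nabla e^{-tL}$ satisfies $L^2-L^{r_1}$ off-diagonal estimates and
$p_+\ge r_1^*$. The constants here, and those in $(b)$ for $s<r_1^*$, depend on
$L$ only through $\Lambda$.
\item[$(d)$] If $A$ is real, then $L$ has property $(G)$ and $H_t$ also has a
Gaussian lower bound. If a complex matrix $A_0$ gives property $(G)$, then so
do all matrices in an $L^\infty$ neighborhood of $A_0$, with uniform constants.
\end{enumerate}
\end{prop}

\subsection{Auxiliary lemma}

Let $n\ge3$ and fix $r=(2+r_1)/2$.

\begin{lemma}\label{lemma:aux}
Let $1\le s<p_+$. There is $\eps>0$ with the following property. Let $D$ be a
ball of radius $R$. Let $\chi\in C_c^\infty(D)$ be supported in a ball of
radius $\rho\le R$, with $|\chi|+\rho|\nabla\chi|\lesssim1$. Then for
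$0<t\le R^2$ and every measurable set $E$,
$$
\|v\chi\,e^{-tL}(\one_Ef)\|_q\lesssim
[v]_D^{q,r,s}\,R^{-n/2}\Big(\frac\rho R\Big)^{\eps}\Big(\frac{R^2}t\Big)^{n}
e^{-c\,d(E,\supp\chi)^2/t}\,\|f\|_2 .
$$
\end{lemma}

\begin{proof}
By scaling we may assume $R=1$. Choose $s_1$ with $\max\{s,r^*\}<s_1<p_+$,
taking $s_1=(r^*+r_1^*)/2$ if $s=2$. Let $h=e^{-tL}(\one_Ef)$ and
$S=\supp\chi$. By H\"older's inequality,
$$
\|\chi h\|_s+\|\nabla(\chi h)\|_r\lesssim
\big(\rho^{\frac ns-\frac n{s_1}}+\rho^{\frac n{r^*}-\frac n{s_1}}\big)\|\one_Sh\|_{s_1}
+\rho^{\frac nr-\frac n{r_1}}\|\one_S\nabla h\|_{r_1}.
$$
The three exponents of $\rho$ are positive. By Proposition \ref{prop:semi},
both norms on the right are at most $Ct^{-n}e^{-c\,d(E,S)^2/t}\|f\|_2$. Apply
the definition of $[v]_D^{q,r,s}$ to mollifications of $\chi h$ and use Fatou's
lemma.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{theor:main}]
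Clearly $\K\le\N$. Choose $p_-<p_1<q_1<p_+$ with $\alpha=n/p_1-n/q_1$, and note
that $q_1/p_1\ge n/(n-\alpha)$. Let $D=\{|b|\le R\}$. By the binomial formula
and Proposition \ref{prop:semi}$(a)$, the operator $\one_DT\one_D$ is bounded
from $L^{p_1}$ to $L^{q_1}$. Its constant $\K$ is at most that of $T$. Apply
Theorem \ref{theor:general} to it with $\theta=\min\{q/p,n/(n-\alpha)\}$, and
let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theor:muck}$(a)$]
Write $\M=\M_{r,s,\tilde s}$. By Theorem \ref{theor:main} and
\eqref{eq:dilate}, it is enough to show $\K_{16}\lesssim\M$. Fix a ball $B$ of
radius $\rho$ and $j\ge4$, and let $C_j=2^{j+1}B\setminus2^jB$. Take a cutoff
$\chi$ equal to $1$ on $B$ and supported in $2B$. Take a cutoff $\chi_j$ equal
to $1$ on $C_j$ and supported in $2^{j+2}B\setminus2^{j-1}B$. With
$E=2^{j-2}B$,
$$
v\chi\,e^{-2tL}\chi_ju=(v\chi\,e^{-tL}\one_E)(u\chi_je^{-tL^*}\one_E)^*
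+(v\chi\,e^{-tL}\one_{E^c})(u\chi_je^{-tL^*}\one_{E^c})^*.
$$
Both $d(E,\supp\chi_j)$ and $d(E^c,\supp\chi)$ are at least $2^{j-3}\rho$. Let
$D$ be the ball concentric with $B$ of radius $R=\max\{2^{j+2}\rho,\sqrt t\}$.
Lemma \ref{lemma:aux}, applied to $(L,v,q,s)$ and to $(L^*,u,p',\tilde s)$,
gives
$$
\|v\chi\,e^{-2tL}\chi_ju\|_{L^p\to L^q}\lesssim
\M\,R^{-\alpha}\Big(\frac\rho R\Big)^\eps\Big(\frac{R^2}t\Big)^{2n}e^{-c4^j\rho^2/t}.
$$
Integrating against $t^{\alpha/2}\,dt/t$, separately for
$\sqrt t\le2^{j+2}\rho$ and $\sqrt t>2^{j+2}\rho$, we get
$\N(B,C_j)\lesssim2^{-j\eps}\M$. Exchanging $\chi$ and $\chi_j$ gives the same
bound for $\N(C_j,B)$. It remains to sum over $j\ge4$. The statement on the
constants follows from Proposition \ref{prop:semi}$(c)$.
\end{proof}

\begin{remark}\label{remark:example}
We check \eqref{eq:example}, for exponents as in Theorem \ref{theor:AM}. Take
$\tilde s=p'$, and $s\in(\max\{2,q\},p_+)$ so close to $p_+$ that
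$a<a_s:=\min\{\frac1q,\frac{2s}{s-2}(\frac1q-\frac1s)\}$. By homogeneity we
need only consider balls $B$ of radius $1$. Let $h$ be as in the definition of
$[w]_B^{q,r,s}$. For every $x_1$,
$$
\int|h(x_1,x')|^{1+s/2}\,dx'\lesssim\int|h|^{s/2}|\partial_1h|\,dx\lesssim1.
$$
With $\|h\|_s\lesssim1$, H\"older's inequality gives
$\|h\one_{\{|x_1|<t\}}\|_q\lesssim t^{a_s}$ for $t\le1$. If $z$ is the center
of $B$, it follows that $[w]_B^{q,r,s}\lesssim(1+|z_1|)^{-a}$. Also
$[w^{-1}]_B^{p',r,p'}\lesssim(1+|z_1|)^a$. Thus $\M_{r,s,\tilde s}<\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theor:real}]
By Proposition \ref{prop:semi}$(d)$, $L^{-\alpha/2}$ has a kernel
$K(x,y)\approx|x-y|^{\alpha-n}$. Moreover there is $\nu>0$ such that
\begin{equation}\label{eq:holder}
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\lesssim\gamma^{-\nu}|x-y|^{\alpha-n}
\end{equation}
for $x,z\in B$, $y\notin\gamma B$ and $\gamma\ge2$. H\"older's inequality gives
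$\N(E,F)\lesssim\HH(E,F)$, so the upper bound follows from Theorem
\ref{theor:main}.

For the lower bound we use the following fact. If an integral operator
$S:L^p\to L^q$ has rank at most $m$, then the $L^q_x(L^{p'}_y)$ norm of its
kernel is at most $m\|S\|$. Indeed, by Auerbach's lemma and the Hahn--Banach
theorem, the kernel is a sum of at most $m$ terms $\phi_i(x)\psi_i(y)$, where
$\|\psi_i\|_{p'}=1$ and $\int\psi_if_j=\delta_{ij}$ for some $f_j$ with
$\|f_j\|_p=1$. Then $\phi_i=Sf_i$ has norm at most $\|S\|$.

Let $D$ be a bounded set on which $u$, $v$ and $b$ are bounded. Let $E=B\cap D$
and $F=D\setminus\gamma B$, so that $\HH(E,F)<\infty$. In the kernel of
$\one_EvTu\one_F$, replace $K(x,y)$ by $K(z,y)$, where $z$ is the center of
$B$. The new operator has rank at most $k+1$. By \eqref{eq:holder} and the fact
above,
$$
\HH(E,F)\le C(k+1)\big(\N+C\gamma^{-\nu}\HH(E,F)\big).
$$
Fix $\gamma$ so large that the last term can be absorbed, and let $D$ increase
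to $\re^n$. This gives $\HH(B,\re^n\setminus\gamma B)\lesssim\N$. The covering
used for \eqref{eq:dilate} lets us replace $\gamma$ by $2$. The other term is
treated in the same way, freezing $y$ instead of $x$.
\end{proof}

\section{Proof of Theorem \ref{theor:muck}$(b)$}\label{sec:converse}

By Proposition \ref{prop:semi}, $n/p_--n/p_+>2$ for every $L$. So sufficiency
follows from part $(a)$. We show that for every $r>2$ there are $\Lambda$ and
$C$, independent of the weights, such that $\M_r\le C\N_\Lambda$. By monotone
convergence we may assume that $u$ and $v$ are bounded. Put $\omega=v^q$ and
$\sigma=u^{p'}$. In this section $\langle f,g\rangle=\int fg$ is bilinear.

\subsection{Reduction to finite unions of cubes}\label{sub:red}

Let $\delta\le1$ be a power of $2$. A \emph{$\delta$-set} $E$ is a union of
$N\ge1$ dyadic cubes with a common side $\ell\ge\delta$. The cubes are part of
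the data, and we put $c(E)=N\ell^{n-2}$. A nonempty intersection of $E$ with a
dyadic cube of side at least $\delta$ is a $\delta$-set $E'$ with
$c(E')\le c(E)$.

\begin{prop}\label{prop:sets}
For every $\eps>0$ there are $\Lambda$ and $C$ such that
\begin{equation}\label{eq:sets}
\omega(E)^{1/q}\sigma(F)^{1/p'}\le C\,\N_\Lambda\,\delta^{-\eps}\,c(E)^{1/2}c(F)^{1/2}
\end{equation}
whenever the $\delta$-sets $E$, $F$ lie in dyadic unit cubes $P$, $P'$ with
$8\le d(P,P')\le20n$.
\end{prop}

Assume this for now. We first extend \eqref{eq:sets} to all $\delta$-sets
$E,F\subset Q_0=[0,1)^n$. Call two dyadic cubes $P$, $P'$ of the same side
$t\in[\delta,1]$ \emph{paired} if $d(P,P')\le20nt$, and either $t=\delta$ or
$d(P,P')\ge8t$. The products of paired cubes cover $Q_0\times Q_0$. There are
$\log_2(2/\delta)$ values of $t$, and each cube has boundedly many partners.
Since $xy\le(x+y)\min\{x,y\}$, some pair satisfies
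$$
\omega(E\cap P)\gtrsim\frac{\omega(E)}{\log(2/\delta)},\qquad
\sigma(F\cap P')\gtrsim\frac{\sigma(F)}{\log(2/\delta)}.
$$
If $t=\delta$, we test \eqref{eq:two} for $I_\alpha$ on $u^{p'-1}\one_{P'}$ and
get
$$
\omega(P)^{1/q}\sigma(P')^{1/p'}\lesssim\N_\Lambda\delta^{n-\alpha}
\le\N_\Lambda\,c(E)^{1/2}c(F)^{1/2}.
$$
Otherwise we dilate by $1/t$ and apply the proposition to the images of
$E\cap P$ and $F\cap P'$. Scaling back gives \eqref{eq:sets} for $E\cap P$ and
$F\cap P'$, with an extra factor $t^{n-\alpha}t^{2-n}\le1$. The logarithms are
harmless because $\eps$ is arbitrary.

By translation and dilation, it now suffices to bound
$\|hv\|_q\|\tilde hu\|_{p'}$ for smooth $h$, $\tilde h$ supported in $Q_0$ with
$\|\nabla h\|_r,\|\nabla\tilde h\|_r\le1$. For a dyadic cube $R\subset Q_0$ of
side $2^{-j}$ let $a_R=2^{-j}\fint_R|\nabla h|$. Poincar\'e's inequality gives
$|h|\lesssim\one_{Q_0}+\sum_Ra_R\one_R$. For fixed $j$ we have
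$\sum_Ra_R^r\le2^{j(n-r)}$. For $i,j\ge0$ let $t_{ij}=2^{i-j/2}$, and let
$E_{ij}$ be the union of the cubes of side $2^{-j}$ with
$t_{ij}<a_R\le2t_{ij}$. Then
$$
|h|\lesssim\one_{Q_0}+\sum_{i,j\ge0}t_{ij}\one_{E_{ij}},\qquad
t_{ij}^2\,c(E_{ij})\le2^{-(r-2)(i+j/2)}.
$$
Decompose $\tilde h$ in the same way and apply \eqref{eq:sets}, with
$\eps<(r-2)/4$, to each pair of sets. The resulting series converges, and
$\M_r\lesssim\N_\Lambda$.

\begin{remark}\label{remark:balls}
Testing on bump functions shows that \eqref{eq:balls} holds for all
$\beta<(n-2)/2$ if $\M_r<\infty$ for all $r>2$. Conversely, let $p\le2\le q$.
If $E$ consists of $N$ cubes $R$, then
$\omega(E)^{1/q}\le N^{1/2}\max_R\omega(R)^{1/q}$, and likewise for $\sigma$.
So \eqref{eq:balls} gives \eqref{eq:sets} for all $\delta$-sets in $Q_0$, with
a constant in place of $\N_\Lambda$. The last paragraph then gives
$\M_r<\infty$.
\end{remark}

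\subsection{Coefficients that concentrate a solution}

The next lemma uses a rotating complex phase, as do the singular solutions of
Frehse \cite{Fre} (see \cite{HMM} for their relation to $p_\pm$). It also uses
neutral inclusions and changes of variables, which are standard in the theory
of composites \cite{Mil}. We write $x_B$ for the center of $B$.

\begin{lemma}\label{lemma:block}
Let $B_1,\dots,B_N$ be balls of equal radius with disjoint closures contained
in $\frac15B$. There is a complex symmetric elliptic matrix $A$, equal to $I$
outside $B$ and on each $B_i$, and a solution
$U\in W^{1,2}_{\rm loc}(\re^n;\co^n)$ of $\div A\nabla U=0$ such that
$$
U=x-x_B\ \text{ outside }B,\qquad U=U_i+M(x-x_{B_i})\ \text{ on }B_i .
$$
The constants $U_i\in\co^n$ and $M\in\co$ do not depend on the centers of the
$B_i$, and $|M|^2\sum_i|B_i|=\kappa_n|B|$ with $\kappa_n>0$ depending only on
$n$.
\end{lemma}

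\begin{proof}
Let $B$ be the unit ball and $\rho_0=e^{-\pi/2}>1/5$. For $Z>0$ put
$$
\phi(t)=e^t(\cos t+iZ\sin t),\qquad\psi(t)=e^t(\cos t+iZ^{-1}\sin t).
$$
Then $\phi'=\phi+iZ\psi$ and $\psi'=\psi+iZ^{-1}\phi$. Hence
$\Re(\phi'\bar\psi)=\Re(\psi'\bar\phi)=e^{2t}>0$. Let $t=\log|x|$, and let
$\Pi$ be the orthogonal projection onto the direction of $x$. On the shell
$\rho_0<|x|<1$ define
$$
A=|x|^{2-n}\Big(\frac{\psi}{\phi'}\,\Pi+\frac{\psi'}{(n-1)\phi}\,(I-\Pi)\Big),
\qquad U=\phi\,\frac x{|x|}.
$$
This matrix is elliptic. The radial flux of $U$ is $|x|^{1-n}\psi\,x/|x|$, and
the components of $x/|x|$ are spherical harmonics with eigenvalue $n-1$. So $U$
is a solution in the shell. At $|x|=1$ its value and flux match those of $U=x$,
$A=I$. At $|x|=\rho_0$ they match those of $U=-iZx$,
$A=Z^{-2}\rho_0^{2-n}I$, and we extend $U$ and $A$ to $\rho_0B$ in this way.

Fix $N$ balls $D_i$ of radius $c_nN^{-1/n}$ with disjoint closures in
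$\rho_0B$, and let $\lambda=\rho_{B_i}/\rho_{D_i}$. There is a diffeomorphism
$\Psi$ of $\rho_0B$, equal to the identity near the boundary, with
$\Psi(x)=x_{B_i}+\lambda(x-x_{D_i})$ on $D_i$. To obtain it, shrink the balls,
move their centers by an isotopy, and expand them again. In $\rho_0B$ replace
$U$ by $U\circ\Psi^{-1}$, and $A$ by
$(D\Psi\,A\,D\Psi^{t}/\det D\Psi)\circ\Psi^{-1}$. The equation is preserved. On
$B_i$ the new matrix is $Z^{-2}(\rho_0\lambda)^{2-n}I$, and we choose $Z$ so
that this equals $I$. Then $U_i=-iZx_{D_i}$, $M=-iZ/\lambda$ and
$|M|^2=\rho_0^{2-n}\lambda^{-n}$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sets}}

It suffices to prove \eqref{eq:sets} with $\delta^{-C(n)\eps}$ in place of
$\delta^{-\eps}$, for $\eps<1/10$. We take an integer $J$ large in terms of $n$
and $\eps$, and implicit constants may depend on $J$. A $\delta$-set is a
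$\delta'$-set for $\delta'<\delta$, so we may assume $\delta$ small in terms of
$J$. We also assume $\omega(E)\sigma(F)>0$. Let $\eta$ be the largest power of
$2^{-J}$ not exceeding $\delta^\eps$.

\medskip\noindent\emph{Step 1: a regular tree.}
Intersect $E$ with a dyadic cube of side $\eta^5$ that carries mass at least
$\eta^{5n}\omega(E)$. Subdivide the cubes of the intersection at most $J$
times, so that their side is a power of $2^{-J}$. They are the leaves of a tree
whose cubes of level $i$ are their dyadic ancestors of side
$\ell_i=2^{-Ji}\eta$. The tree has a single root, and its depth is at most
$J^{-1}\log_2(1/\delta)+1$.

Discard the leaves with less than half the average mass. Sort the others into
$O(\log(1/\delta))$ classes in which the masses differ by a factor at most $2$,
and keep the heaviest class. Next, work upwards through the levels. For each
cube of level $i-1$, keep a largest set of children whose positions in the grid
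are congruent modulo $11n$, and reduce their number to a power of $2$ by
discarding at most half of them. Then keep only the cubes for which this number
has one value $N_i$, chosen to retain the most leaves. Each level retains a
fraction at least $(C_nJ)^{-1}$ of the leaves. For $J$ large and $\delta$
small, the operations in this paragraph retain a fraction at least
$\delta^\eps$ of the mass.

Put $c_i=N_1\cdots N_i\,\ell_i^{n-2}$, and cut the tree at a level $m$ where
$c_i$ is smallest. There are now $N=N_1\cdots N_m$ leaves $R$ of side
$\ell=\ell_m$, and
\begin{equation}\label{eq:tree}
N\omega(R)\gtrsim\delta^{(5n+1)\eps}\omega(E),\qquad
c_m\lesssim c(E),\qquad c_m\le\eta^{5(n-2)} .
\end{equation}
In particular $m\ge1$. Define
$$
g=\frac1N\sum_R\frac{\omega\one_R}{\omega(R)},\qquad
\tau=(m+1)\,\eta^{n/2}c_m^{-1/2}.
$$
By \eqref{eq:tree} and $n\ge3$,
\begin{equation}\label{eq:g}
\|g/v\|_{q'}\lesssim\delta^{-(5n+1)\eps}\omega(E)^{-1/q},\qquad
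\tau\gtrsim\eta^{n/2}c(E)^{-1/2},\qquad\eta\tau\ge1 .
\end{equation}

\medskip\noindent\emph{Step 2: the coefficients.}
To a cube $Q$ of level $i$ attach the concentric ball $B_Q$ of radius
$5n\ell_i$. Then translate the balls of all the leaves by one vector
$z\in\{0,\ell e_1,\dots,\ell e_n\}$, to be chosen later. The balls of the
children of $Q$ have disjoint closures in $\frac15B_Q$. The ball of a leaf $R$
contains the $\ell$-neighborhood of $R$. Let $B$ be the ball of the root and
$x_0$ its center.

Apply Lemma \ref{lemma:block} in $B$, then inside the balls of level $1$, and
so on down to level $m-1$. Up to translation and dilation only finitely many
configurations can occur. So we obtain a symmetric matrix $A$ with ellipticity
constant $\Lambda=\Lambda(n,J)$, equal to $I$ outside $B$ and on the balls of
the leaves. We also obtain a solution $U$ with $U=x-x_0$ outside $B$ and
$\nabla U=MI$ on the balls of the leaves, where
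$|M|^2N\ell^n=\kappa_n^m\eta^n$. For $J$ large and $\delta$ small,
\begin{equation}\label{eq:M}
|M|\,\ell=\kappa_n^{m/2}(m+1)^{-1}\tau\ge\delta^{\eps/4}\tau .
\end{equation}
The energy estimate gives $\|\one_B\nabla U\|_2\lesssim\eta^{n/2}$.

Let $\tilde g(x)$ be the average of $g$ over $B(x,\ell)$, and let
$\phi\in W^{1,2}(B)$. Use Poincar\'e's inequality along the ancestors of each
leaf, and then the Cauchy--Schwarz inequality over the disjoint balls of each
level. This gives
\begin{equation}\label{eq:trace}
\Big|\langle\phi,\tilde g\rangle-\fint_B\phi\Big|
\lesssim\sum_{i=0}^mc_i^{-1/2}\,\|\one_B\nabla\phi\|_2
\le\tau\,\eta^{-n/2}\|\one_B\nabla\phi\|_2 .
\end{equation}
Put $\pi=\langle U,g\rangle\in\co^n$. Since $U$ is affine on the balls of the
leaves, $\pi=\langle U,\tilde g\rangle$, and so $|\pi|\lesssim\tau$. By the last
sentence of Lemma \ref{lemma:block}, the dependence on $z$ is
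$\pi(z)=\pi(0)-Mz$.

Repeat Steps 1 and 2 for $F$ and $\sigma$. We get a function $f$ in place of
$g$, a ball $B'$ with center $y_0$, and quantities $\tau'$, $M'$, $\ell'$,
$z'$, $\pi'$. Let $L$ have the first coefficients in $B$, the second in $B'$,
and the matrix $I$ elsewhere. It is symmetric for $\langle\cdot,\cdot\rangle$.

\medskip\noindent\emph{Step 3: a local expansion.}
Let $\lambda\ge0$ and $D=B(x_0,1)$. A solution of $(\lambda-\Delta)H=0$ has the
following mean value property. Its value at a point is $\vartheta$ times its
average against a radial probability density supported within distance $\rho$,
where $\vartheta\in(0,1]$ does not depend on $H$ and
$1-\vartheta\lesssim\lambda\rho^2$. Hence there is
$\psi\in C_c^\infty(D;\re^n)$, bounded uniformly in $\lambda$, with
$\langle H,\psi\rangle=\nabla H(x_0)$ for all such solutions in $D$. We claim
that if $(\lambda+L)h=0$ in $2D$, then
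\begin{equation}\label{eq:exp}
|\langle h,g-\pi\cdot\psi\rangle|\lesssim(1+\lambda)\,\eta\,\tau\,\|\one_{2D}h\|_2 .
\end{equation}

Assume $\|\one_{2D}h\|_2=1$. Let $H\in h+W^{1,2}_0(D)$ solve
$(\lambda-\Delta)H=0$, and put $\xi=\nabla H(x_0)$. Caccioppoli's inequality
and the energy estimate give $\|H\|_{W^{1,2}(D)}\lesssim1$. The derivatives of
$H$ solve the same equation, so they satisfy Caccioppoli's inequality and have
subharmonic moduli. Thus $\|H\|_{C^2(\frac12D)}\lesssim1$, uniformly in
$\lambda$. From $(\lambda+L)(h-H)=\div((A-I)\nabla H)$ we get
$\|h-H\|_{W^{1,2}(D)}\lesssim\eta^{n/2}$. Therefore
$\langle h,\psi\rangle=\xi+O(\eta)$.

The function $V=\xi\cdot(U-x+x_0)$ vanishes outside $B$, and
$e=h-H-V\in W_0^{1,2}(D)$ satisfies
$$
(\lambda+L)e=\div\big((A-I)(\nabla H-\xi)\big)-\lambda V .
$$
By Poincar\'e's and H\"older's inequalities,
$\|V\|_{2n/(n+2)}\lesssim\eta^{n/2+2}$. Hence
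$\|\nabla e\|_2\lesssim(1+\lambda)\eta^{n/2+1}$. It follows that
$\phi=h-\xi\cdot U=e+H-\xi\cdot(x-x_0)$ satisfies
$$
\|\one_B\nabla\phi\|_2\lesssim(1+\lambda)\eta^{n/2+1},\qquad
\Big|\fint_B\phi\Big|\lesssim1+\lambda ,
$$
where the second bound uses Sobolev's inequality for $e$. By \eqref{eq:trace}
and $\eta\tau\ge1$,
$$
\langle h,\tilde g\rangle=\xi\cdot\pi+O((1+\lambda)\eta\tau).
$$
Finally $A=I$ on the balls of the leaves. So
$\langle h,g\rangle=\vartheta\langle h,\tilde g\rangle$ with $0<\vartheta\le1$
and $1-\vartheta\lesssim\lambda\eta$. This proves \eqref{eq:exp}. The same
estimate holds for $f-\pi'\cdot\psi'$ in $D'=B(y_0,1)$.

\medskip\noindent\emph{Step 4: the lower bound.}
Let $R_\lambda=(\lambda+L)^{-1}$. We have
$\|\one_{2D}R_\lambda\one_{2D'}\|_{L^2\to L^2}\lesssim e^{-c\sqrt\lambda}$. This
follows from the off-diagonal estimates if $\lambda\ge1$, and from Sobolev's
inequality if $\lambda\le1$. Apply \eqref{eq:exp} in $D'$ to $h=R_\lambda\phi$,
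with $\phi\in L^2(2D)$. By symmetry and duality,
$$
\|\one_{2D}R_\lambda(f-\pi'\cdot\psi')\|_2\lesssim(1+\lambda)\,\eta\,\tau'e^{-c\sqrt\lambda}.
$$
Now apply \eqref{eq:exp} in $D$ to $h=R_\lambda f$. With a smaller $c$,
$$
\langle R_\lambda f,g\rangle=\langle R_\lambda(\pi'\cdot\psi'),\pi\cdot\psi\rangle
+O(\eta\tau\tau'e^{-c\sqrt\lambda}).
$$
Replacing $R_\lambda$ by $(\lambda-\Delta)^{-1}$ changes
$\langle R_\lambda\psi'_j,\psi_i\rangle$ by $O(\eta^{n/2})$, by the energy
estimate. The change is also $O(e^{-c\sqrt\lambda})$, and hence
$O(\eta\,e^{-c\sqrt\lambda/3})$. If $G_\lambda$ is the convolution kernel of
$(\lambda-\Delta)^{-1}$, then
$\langle(\lambda-\Delta)^{-1}\psi_j',\psi_i\rangle=-\partial_i\partial_jG_\lambda(x_0-y_0)$.

For $\alpha=2$ take $\lambda=0$. For $\alpha<2$ use
$L^{-\alpha/2}=c_\alpha\int_0^\infty\lambda^{-\alpha/2}R_\lambda\,d\lambda$. In
both cases
$$
\langle L^{-\alpha/2}f,g\rangle=-S\pi\cdot\pi'+O(\eta\tau\tau'),
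$$
where $S$ is the Hessian of the Riesz kernel at $x_0-y_0$. Some entry satisfies
$|S_{ij}|\gtrsim1$. The mixed difference of $S\pi(z)\cdot\pi'(z')$ over
$z\in\{0,\ell e_i\}$, $z'\in\{0,\ell'e_j\}$ equals $MM'\ell\ell'S_{ij}$. By
\eqref{eq:M}, one of these four choices gives
$|S\pi\cdot\pi'|\gtrsim\delta^{\eps/2}\tau\tau'$. This dominates the error
term, because $\eta\le\delta^\eps$ and $\delta$ is small. Hence
$$
\delta^{\eps/2}\tau\tau'\lesssim|\langle L^{-\alpha/2}f,g\rangle|
\le\N_\Lambda\,\|f/u\|_p\,\|g/v\|_{q'} .
$$
By \eqref{eq:g} and its analogue for $f$, the proposition follows. \qed

\section{Proof of Theorem \ref{theor:neg}}\label{sec:neg}

\subsection{A kernel with zeros}

Let $\nu=(n-\alpha)/2$. Choose $z_0\in\co$ with $0<\arg z_0<\min\{\pi,\pi/\nu\}$,
and put $\kappa=-z_0^\nu$ and $\zeta=(1-\kappa)/(1+\kappa)$. We take $|z_0|$ so
small that $0<\arg\zeta<\pi/4$. Write $z_0=1+e^{2i\theta}h^2$ with $h>0$ and
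$0<\theta<\pi/2$. Define
$$
A_0=\operatorname{diag}\big(a(x_1),e^{i\theta},\dots,e^{i\theta}\big),\qquad
a(x_1)=\begin{cases}e^{-i\theta},&x_1>0,\\ e^{-i\theta}\zeta^2,&x_1<0.\end{cases}
$$
This matrix is elliptic. Its heat kernel is symmetric, and for $y_1>0$ it
equals
\begin{equation}\label{eq:heat}
H_t(x,y)=\frac{c}{t^{n/2}}\,e^{-e^{-i\theta}|x'-y'|^2/4t}
\begin{cases}
E_t(x_1-y_1)+\kappa E_t(x_1+y_1),&x_1>0,\\
(1+\kappa)\,E_t(y_1-x_1/\zeta),&x_1<0,
\end{cases}
\end{equation}
where $x=(x_1,x')$ and $E_t(s)=\exp(-e^{i\theta}s^2/4t)$. Indeed, both
expressions solve the equation. Their values agree on $x_1=0$, and so do their
fluxes, because $\zeta(1+\kappa)=1-\kappa$. The numbers $e^{i\theta/2}$ and
$e^{i\theta/2}/\zeta$ have arguments in $(-\pi/4,\pi/4)$, so the second
expression also has Gaussian decay. There is a similar formula for $y_1<0$, and
property $(G)$ follows.

Let $K_0$ be the kernel of the corresponding fractional power. If
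$x_1=y_1=h/2$ and $\rho=|x-y|$, integration in $t$ gives
$$
K_0(x,y)=c\,\rho^{-2\nu}\big(1-z_0^\nu(1+e^{2i\theta}h^2\rho^{-2})^{-\nu}\big),
\qquad c\ne0 .
$$
As a function of $\rho$, this has a simple zero at $\rho=1$.

\subsection{Matrices contained in the kernel}

Let $L$ have property $(G)$. Then the kernel $K$ of $L^{-\alpha/2}$ is
continuous off the diagonal, and $|K(x,y)|\lesssim|x-y|^{\alpha-n}$. We say
that $L$ \emph{realizes} a square matrix $(M_{jk})$ if for every $\tau>0$ there
is $c\in\co\setminus\{0\}$ with the following property. Outside any given ball
there are distinct points $x^j$, $y^k$ with $|cK(x^j,y^k)-M_{jk}|\le\tau$ for
all $j$, $k$.

\begin{lemma}\label{lemma:realize}
If $n\ge3$, the operator with matrix $A_0$ realizes $(s_jt_k)$ whenever the
$s_j$ are distinct real numbers and so are the $t_k$. If $n\ge5$, there is an
operator with property $(G)$ that realizes every matrix.
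\end{lemma}

\begin{proof}
Identify a plane in $\{x_1=h/2\}$ with $\co$, and take $x^j=1-e^{i\eps s_j}$
and $y^k=e^{i\eps t_k}$. Then $|x^j-y^k|^2=1+2\eps^2s_jt_k+O(\eps^4)$. Hence
$K_0(x^j,y^k)=c\,\eps^2s_jt_k+O(\eps^4)$ with $c\neq0$. Since $K_0$ is
invariant under translations in $x'$, the first claim follows.

Let $n\ge5$, and write points as
$z=(z_1,\xi,\xi',z'')\in\re\times\co\times\co\times\re^{n-5}$. Given $N$, let
$w_1,\dots,w_N$ be distinct complex numbers of modulus $1/\sqrt2$, and put
$$
x^j=(h/2,w_j,0,0),\qquad y^k=(h/2,0,w_k,0).
$$
This is Lenz's configuration of unit distances, so $K_0(x^j,y^k)=0$ for all
$j$, $k$.

Let $W$ be a bounded matrix with compact support in $\{z_1<0\}$. The semigroup
of $A_0+\eps W$ is holomorphic in $\eps$ near $0$. By Proposition
\ref{prop:semi}$(d)$, so are the values of the kernel $K_\eps$ of its fractional
power. Duhamel's formula gives $K_\eps(x^j,y^k)=\eps D_{jk}(W)+O(\eps^2)$, where
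$$
D_{jk}(W)=c\int_0^\infty\!\!\int_0^\infty\!\!\int(s+t)^{\frac\alpha2-1}\,
W(z)\nabla_zH_s(z,y^k)\cdot\nabla_zH_t(z,x^j)\,dz\,ds\,dt .
$$
We claim that every $N\times N$ matrix is of the form $D(W)$. Suppose that
$\sum\lambda_{jk}D_{jk}(W)=0$ for all $W$. Then, with Wirtinger derivatives,
$$
\sum_{j,k}\lambda_{jk}\int_0^\infty\!\!\int_0^\infty(s+t)^{\frac\alpha2-1}\,
\partial_{\xi'}H_s(z,y^k)\,\partial_\xi H_t(z,x^j)\,ds\,dt=0\qquad(z_1<0).
$$
For $l,m\ge1$ apply $\partial_\xi^{l-1}\partial_{\xi'}^{m-1}$ at
$z=(-1,0,0,0)$. By \eqref{eq:heat}, at this point
$$
\partial_\xi^lH_t(z,x^j)=c\,t^{-n/2}\,(e^{-i\theta}\bar w_j/4t)^l\,e^{-P/t},
$$
where $\Re P>0$ and $P$ does not depend on $j$. Any such derivative that also
contains $\partial_{\xi'}$ vanishes there. The same holds for $H_s(z,y^k)$,
with the same $P$ and with $\xi$, $\xi'$ exchanged. We obtain
$$
\sum_{j,k}\lambda_{jk}\bar w_j^{\,l}\bar w_k^{\,m}
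\int_0^\infty\!\!\int_0^\infty(s+t)^{\frac\alpha2-1}\,
t^{-\frac n2-l}s^{-\frac n2-m}e^{-P/t-P/s}\,ds\,dt=0 .
$$
By scaling and analytic continuation in $P$, the integral is a positive
multiple of a power of $P$, so it is not zero. Vandermonde's determinant now
shows that all $\lambda_{jk}$ vanish. This proves the claim.

Fix $\eps_0>0$ such that $(G)$ holds uniformly for $\|A-A_0\|_\infty\le\eps_0$.
In this class, pointwise convergence of the coefficients implies strong
convergence of the semigroups. By equicontinuity and dominated convergence, it
therefore implies convergence of $K(x,y)$ for $x\ne y$.

Consider the pairs $(M,\tau)$, where $M$ is a square matrix over $\mathbb Q[i]$
and $\tau>0$ is rational. For each pair the claim provides $W$ and $\eps$ with
$\|\eps W\|_\infty\le\eps_0$ and
\begin{equation}\label{eq:open}
|\eps^{-1}K_\eps(x^j,y^k)-M_{jk}|<\tau\qquad\text{for all }j,k .
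\end{equation}
List the pairs so that each occurs infinitely often. Add the corresponding
perturbations $\eps W$ to $A_0$ one at a time, each translated far in the
direction $e_2$, so that the supports are disjoint. If the translation is large
enough, the continuity just noted shows that \eqref{eq:open} holds at the
translated points, and that the finitely many earlier inequalities remain true.
In the limit all these inequalities hold with $\le\tau$. The limit operator
therefore realizes every matrix.
\end{proof}

\subsection{The weights}

Suppose that $L$ realizes an $l\times l$ matrix $M^l$ for each $l\ge1$. Choose
$\tau_l=2^{-l}$ and the corresponding constants $c_l$. Then choose the $l$-th
configuration of points very far from the earlier ones. Surround its points
$x^j$, $y^k$ by small disjoint balls $B_j^l$, $D_k^l$ such that
$|c_lK-M^l_{jk}|\le2\tau_l$ on $B^l_j\times D^l_k$. Put
$$
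v=\sum_{l,j}|c_l|\,|B_j^l|^{-1/q}\one_{B_j^l},\qquad
u=\sum_{l,k}|D_k^l|^{-1/p'}\one_{D_k^l}.
$$
Since $K$ tends to zero at large distances, we can arrange that
$v(x)K(x,y)u(y)$ differs from
$$
S(x,y)=\sum_{l,j,k}\frac{|c_l|}{c_l}\,M^l_{jk}\,
|B_j^l|^{-1/q}\one_{B_j^l}(x)\,|D_k^l|^{-1/p'}\one_{D_k^l}(y)
$$
by a kernel in $L^q_x(L_y^{p'})$. Such a kernel is bounded from $L^p$ to $L^q$.
As $p<q$, the norm of $S$ is $\sup_l\|M^l\|_{\ell^p\to\ell^q}$. So
\eqref{eq:two} holds for $L^{-\alpha/2}$ if and only if this supremum is
finite. The same is true for $|K|$ and the matrices $(|M^l_{jk}|)$.

For $(a)$, let $\Sigma_l=\sum_{j\le l}1/j$ and
$$
M^l_{jk}=\Sigma_l^{-\max\{1/q,1/p'\}}\,j^{-1/q}\,k^{-1/p'}.
$$
These matrices are realized by Lemma \ref{lemma:realize}. Their norms equal
$\Sigma_l^{\min\{1/q,1/p'\}}$, which is unbounded, so \eqref{eq:two} fails.
The first condition in \eqref{eq:sawyer} is \eqref{eq:two} for
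$f=u^{p'-1}\one_E$. For this $f$, the $l$-th block of $S$ acts on the numbers
$e_k=\sigma(E\cap D_k^l)\in[0,1]$. Since
$\sum_kk^{-1/p'}e_k\lesssim(\sum_ke_k)^{1/p}$, we have
$\|M^le\|_{\ell^q}\lesssim(\sum_ke_k)^{1/p}$ uniformly in $l$. Summing over the
blocks gives $\|Sf\|_q\lesssim\sigma(E)^{1/p}$. The second condition follows in
the same way from $\sum_jj^{-1/q}e_j\lesssim(\sum_je_j)^{1/q'}$, with
$e_j=|E\cap B^l_j|/|B_j^l|$.

For $(b)$, let $F^l=(e^{2\pi ijk/l})_{j,k}$ and
$M^l=F^l/\|F^l\|_{\ell^p\to\ell^q}$. Then \eqref{eq:two} holds for
$L^{-\alpha/2}$. With normalized counting measure, $l^{-1}F^l$ has norm
$l^{-1/2}$ on $L^2$ and norm $1$ from $L^1$ to $L^\infty$. By interpolation, its
norm from $L^s$ to $L^{s'}$ tends to zero for $s=\min\{p,q',2\}$. Hence
$\|F^l\|_{\ell^p\to\ell^q}=o(l^{1/q+1/p'})$. The matrix $(|F^l_{jk}|)$ has norm
$l^{1/q+1/p'}$, so \eqref{eq:two} fails for $|K|$. \qed

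\medskip
By Theorem \ref{theor:general}, the condition of Theorem \ref{theor:real} with
$k=0$ and with $|K(x,y)|$ in place of $|x-y|^{\alpha-n}$ implies \eqref{eq:two}
for both $K$ and $|K|$. Part $(b)$ shows that it is not necessary for $K$.

\end{document}
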